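# Simple solutions of the Yang–Baxter equation: orders, universality and enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the orders of the finite simple involutive set-theoretic solutions of the Yang–Baxter equation. We prove that every finite involutive solution embeds in a finite simple one, and that every finite left brace embeds in a finite simple left brace. We then count solutions. There are $2^{n^{1+o(1)}}$ simple solutions of order at most $n$, whereas there are $2^{(1/4+o(1))n^2}$ involutive solutions, and $2^{(1/2+o(1))n^2}$ non-degenerate solutions, of order $n$.

## 1. Results

A *braided set* is a finite non-empty set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all $\sigma_x,\tau_y$ are bijective. A *solution* is a braided set with $r^2=\mathrm{id}$. A solution is *indecomposable* if $\mathcal G(X)=\langle\sigma_x:x\in X\rangle$ is transitive. It is *simple* if $|X|>1$ and every epimorphism $X\to Y$ of solutions is bijective or has $|Y|=1$. Logarithms are to base 2.

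Cedó and Okniński [CO1] posed the problem of constructing and classifying all finite simple solutions. We determine which orders they have, which solutions they contain, and roughly how many there are.

### Orders

Simple solutions were known for square orders [CO1], for prime powers [ESS, CO5], and for orders $p^2m$ where the prime $p$ divides $q-1$ for every prime $q\mid m$ [CO4]. Composite square-free orders are impossible [CO3]. Existence for all other orders was claimed in [CO1, Theorem 4.12], but that construction is incorrect, and the question is recorded as open in [CO5].

**Theorem A.** *A simple solution of order $n>1$ exists if and only if $n$ is prime or is not square-free.*

### Universality

It was known that every finite abelian group embeds in the additive group of a finite simple left brace [CJO], and that the multiplicative group can have arbitrarily large derived length [BCJO].

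**Theorem B.** *Every finite left brace is a left ideal of a finite simple left brace. Every solution embeds in a finite simple solution $X$ for which $\mathcal G(X)$ is a simple left brace.*

So simplicity places no restriction on subsolutions or subbraces.

### Enumeration

Vendramin [V, Problem 4.15] asked for an estimate of the number of solutions, and of braided sets, of order $n\to\infty$. Exact numbers are known for small $n$ [AMV]. For the special case of racks, the answer $2^{(1/4+o(1))n^2}$ is due to Blackburn [Bl] (lower bound) and Ashford and Riordan [AR] (upper bound). Jedlička and Pilitowska [JP] noted that Blackburn's lower bound adapts to solutions. They also constructed at least $2^{n/2}-1$ indecomposable multipermutation solutions of order $n=2^s$.

**Theorem C.** *Let $n\ge2$.*

1. *If $X$ is an indecomposable solution of order $n$, then $\mathcal G(X)$ is generated by at most $8\log^3 n$ elements.*
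2. *There are at most $2^{51n\log^4n}$ indecomposable solutions on a given set of size $n$.*
3. *If $4\mid n$ and $n$ is large, there are at least $2^{n/8}/n$ non-isomorphic simple solutions of order $n$.*

Simple solutions of order greater than 2 are indecomposable [CO1]. Hence the number of isomorphism classes of simple solutions of order at most $n$ is $2^{n^{1+o(1)}}$, and the same holds for indecomposable solutions. In contrast with part 1, a transitive $2$-group of degree $n$ can require $cn/\sqrt{\log n}$ generators [KN].

**Theorem D.** *The numbers of solutions and of braided sets of order $n$, labelled or up to isomorphism, are respectively*
$$2^{\,n^2/4+O(n^{11/6}\log^2n)}\qquad\text{and}\qquad 2^{\,n^2/2+O(n^{11/6}\log^2n)}.$$

## 2. Background

The following facts on solutions and braces are standard [ESS, R1, R2, Ce].

Put $x\cdot y=\sigma_x^{-1}(y)$. A binary operation on a finite set, with bijective left multiplications, arises in this way from a solution if and only if
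$$(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).\tag{1}$$
The map $x\mapsto x\cdot x$ is then bijective.

A (left) *brace* is an abelian group $(B,+)$ with a second group operation $\circ$ such that every map $\lambda_a(b)=a\circ b-a$ is additive. Then $\lambda$ is an action of $(B,\circ)$, and
$$a+b=a\circ\lambda_a^{-1}(b)=b\circ\lambda_b^{-1}(a).\tag{2}$$
A *left ideal* is a $\lambda$-invariant additive subgroup $I$. It is also a multiplicative subgroup, and $b\circ I=b+I$. An *ideal* is a left ideal that is normal in $(B,\circ)$, for example $\operatorname{Soc}(B)=\ker\lambda$. A nonzero brace is *simple* if its only ideals are $0$ and $B$.

Let $B$ be finite. Then $(B,\circ)$ is solvable. Every non-empty $\lambda$-invariant subset is a solution with $\sigma_x=\lambda_x$. By (2), such a subset generates the same subgroup additively and multiplicatively.

The *structure brace* $G(X)$ of a solution has additive group $\mathbb Z^X$, with $\lambda_x(y)=\sigma_x(y)$. A homomorphism of solutions from $X$ to a brace extends to a brace homomorphism on $G(X)$. The group $\mathcal G(X)=G(X)/\operatorname{Soc}(G(X))$ is a finite brace. An epimorphism $f:X\to Y$ induces a brace epimorphism $\mathcal G(X)\to\mathcal G(Y)$ with $\sigma_x\mapsto\sigma_{f(x)}$.

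If $d\geq 2$ and $d\mathbb Z^X\subseteq\operatorname{Soc}(G(X))$, then $d\mathbb Z^X$ is an ideal and $X$ embeds in $G(X)/d\mathbb Z^X$. In particular, every solution embeds in a finite brace.

We also use two results from group theory.

**(G1)** A solvable primitive group of degree $m$ has order at most $m^4$ [Pa, Wo].

**(G2)** A permutation group of degree $N$ that preserves each part of a partition into $s$ parts has at most $2^{N-s}$ conjugacy classes.

For $s=1$, (G2) is a theorem of Liebeck and Pyber [LP]. The general case follows by induction from the inequality $k(G)\le k(K)k(G/K)$ for class numbers, where $K\trianglelefteq G$ [Ga].

## 3. Orders of simple solutions

The following construction is a variation on those in [CO1, CO5].

Let $p$ be prime and $m\ge1$. Let $h:\mathbb Z/m\to\mathbb Z/p$ be even, not identically zero, and without nonzero periods. The indicator function of $0$ is an example. On $X_h=\mathbb Z/p\times\mathbb Z/m\times\mathbb Z/p$ define
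$$(i,u,a)\cdot(j,v,b)=\bigl(j+a,\ v+\delta_{ij},\ b+\delta_{ij}h(v-u)\bigr).$$

**Proposition 3.1.** *$X_h$ is a simple solution.*

*Proof.* The left multiplications $L_x$ are bijective. For $x=(i,u,a)$, $y=(j,v,b)$, $z=(k,w,c)$, the element $(x\cdot y)\cdot(x\cdot z)$ equals
$$\bigl(k+a+b+\delta_{ij}h(v-u),\ \ w+\delta_{ik}+\delta_{jk},\ \ c+\delta_{ik}h(w-u)+\delta_{jk}h(w-v)\bigr).$$
Here we used that $\delta_{ik}=\delta_{ij}$ when $j=k$. The expression is symmetric in $x$ and $y$, so (1) holds.

Call the set of points with first coordinate $i$ *block $i$*. We have $L_{(i,u,a)}=s^ag_{i,u}$. Here $s$ adds 1 to the first coordinate, while $g_{i,u}$ is supported on block $i$ and acts there as
$$g_u(v,b)=(v+1,\ b+h(v-u)).$$
Therefore $\mathcal G(X_h)=P\wr\langle s\rangle$, where $P=\langle g_u:u\in\mathbb Z/m\rangle$.

The group $P$ is transitive. This is clear for $m=1$. For $m>1$, it is transitive on the coordinate $v$, and $g_{u'}^{-1}g_u$ sends $(0,b)$ to $(0,b+h(u)-h(u'))$, where $h$ is non-constant.

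Let $f:X_h\to Y$ be a non-injective epimorphism. Its fibres are permuted by $\mathcal G(X_h)$. Let $N$ be the normal subgroup preserving every fibre.

Some fibre contains points $x,x'$ with different third coordinates. Indeed, suppose that distinct points $(i,u,a)$ and $(i',u',a)$ lie in one fibre. If $i\ne i'$, apply an element supported on block $i$ that changes the third coordinate of the first point. If $i=i'$, apply $g_{i,w}$, where $h(u-w)\ne h(u'-w)$.

Now $t=L_x^{-1}L_{x'}$ lies in $N$ and permutes the blocks as a $p$-cycle. If $g\in\mathcal G(X_h)$ is supported on block 0, then $t^{-1}g^{-1}tg\in N$ agrees with $g$ on that block. So $N$ is transitive, and $|Y|=1$. ∎

**Proof of Theorem A.** Proposition 3.1 gives every order $p^2m$. For prime $n$, take $x\cdot y=y+1$ on $\mathbb Z/n$. The remaining orders are excluded by [CO3]. ∎

**Proof of Theorem C(3).** Take $p=2$ and $n=4m$, with $m$ large. There are $2^{\lfloor m/2\rfloor+1}$ even functions $h$, and at most $m2^{m/4+1}$ have a nonzero period. This leaves at least $2^{m/2}$ choices.

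The isomorphism type of the pointed solution $(X_h,x_0)$, with $x_0=(0,0,0)$, determines $h$. Indeed, block 0 is the support of $L_{x_0}$. A point $y$ has third coordinate 0 exactly when $L_y$ preserves this block. Finally, $L_{x_0}^v(x_0)$ has third coordinate $h(0)+\dots+h(v-1)$. Hence each isomorphism class of solutions arises from at most $n$ functions $h$. ∎

## 4. Universality

Since every solution embeds in a finite brace, Theorem B follows from the next statement.

**Theorem 4.1.** *For every finite brace $B$ there are a finite simple brace $S$ containing $B$ as a left ideal, and a simple solution $X$ with $\mathcal G(X)\cong S$ that contains the solution $B$.*

Put $G=(B,\circ)$, acting on $(B,+)$ by $\lambda$. For a large integer $k$, form the $G$-modules
$$W=\mathbb F_3[G]^k,\qquad U=B\oplus W,\qquad V=U\oplus\mathbb Z/15,$$
with trivial action on $\mathbb Z/15$. Put $z=(0,1)\in V$.

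Let $E=V\times B$ be the brace with componentwise addition and multiplication $(v,a)\circ(w,c)=(v+aw,\,a\circ c)$. The map $\lambda_{(v,a)}(w,c)=(aw,\lambda_a(c))$ depends only on $a$, and we also denote it by $\lambda_a$. The group $(E,\circ)$ acts faithfully and transitively on $V$ by $(v,a)y=v+ay$.

Write the 15th cyclotomic polynomial as $\Phi(t)=\sum_jc_jt^j$. Note that $\sum_j c_j=\Phi(1)=1$.

**Lemma 4.2.** *For large $k$ there is a function $F:V\to E$ such that:*

- **(F1)** $F(-v)=F(v)$ and $F(av)=\lambda_aF(v)$ for $a\in G$;
- **(F2)** $F$ vanishes on $B\subseteq V$;
- **(F3)** $\sum_jc_jF(v+jz)=0$ for every $v$;
- **(F4)** for every $w\ne0$, the differences $F(v+w)-F(v)$, $v\in V$, generate $(E,+)$.

*Proof.* Let $\tilde G=G\times\{\pm1\}$. It acts faithfully on $\mathbb F_3[G]$, so each non-identity element fixes a proportion at most $3^{-k}$ of $W$. Call $u\in U$ *free* if its $W$-component has trivial stabilizer in $\tilde G$. The proportion of non-free elements is at most $2|G|3^{-k}$.

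Let $\zeta$ be a primitive 15th root of unity. Choose a representative $u$ of each $\tilde G$-orbit of free elements. Choose independent, uniformly random additive homomorphisms $\varphi_u:\mathbb Z[\zeta]\to(E,+)$. Define
$$F(\epsilon au,\ \epsilon i)=\lambda_a\varphi_u(\zeta^i)\qquad(\epsilon=\pm1,\ a\in G,\ i\in\mathbb Z/15),$$
and put $F(u',i)=0$ if $u'$ is not free. Properties (F1) and (F2) are immediate, and (F3) follows from $\Phi(\zeta^{\pm1})=0$.

Fix $w=(w_0,j)\ne0$. We claim that the differences in (F4) include at least $|U|/(16|G|)$ independent uniform elements of $E$.

Suppose $w_0=0$. The algebraic integer $\zeta^j-1$ is nonzero and all its conjugates have modulus less than 2. So it is divisible by no integer greater than 1, and it belongs to a $\mathbb Z$-basis of $\mathbb Z[\zeta]$. The differences $\varphi_u(\zeta^j-1)$, one for each representative $u$, prove the claim.

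Suppose $w_0\ne0$. For each $1\ne g\in\tilde G$, the equation $gu=u+w_0$ holds for a proportion at most $3^{-k}$ of $U$. So at least half of all $u\in U$ are free and satisfy $u+w_0\notin\tilde Gu$. Choose such elements greedily, keeping all the orbits $\tilde Gu$ and $\tilde G(u+w_0)$ pairwise disjoint. Each choice excludes at most $8|G|$ elements. The resulting differences $F(u+w_0,j)-F(u,0)$ are independent and uniform, which proves the claim.

The group $(E,+)$ has at most $|E|$ maximal subgroups. Hence (F4) fails with probability at most $|V||E|\,2^{-|U|/(16|G|)}$. This tends to 0 as $k\to\infty$. ∎

**Proof of Theorem 4.1.** On the free abelian group with basis $\{[y]:y\in V\}$, define a symmetric biadditive map to $(E,+)$ by
$$\beta([y],[y'])=F(y-y').$$
The group $(E,\circ)$ permutes the basis, and (F1) gives $\beta(gs,gt)=\lambda_g\beta(s,t)$. Let $M$ be the quotient by the radical of $\beta$. It is a finite $(E,\circ)$-module on which $\beta$ is non-degenerate.

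By (F3), $\sum_jc_j[y+jz]=0$ in $M$. Since $\sum_jc_j=1$,
$$M\text{ is generated by the differences }[y']-[y].\tag{3}$$

Let $S=M\times E$ be the asymmetric product of Catino, Colazzo and Stefanelli [CCS]:
$$(s,g)+(t,h)=(s+t,\ g+h+\beta(s,t)),\qquad (s,g)\circ(t,h)=(s+gt,\ g\circ h).$$
(Such products were used to construct simple braces in [BCJO, CJO].) It is a brace, with
$$\lambda_{(s,g)}(t,h)=\bigl(gt,\ \lambda_g(h)-\beta(s,gt)\bigr).\tag{4}$$
By (4), the elements $(0,(0,c))$ with $c\in B$ form a left ideal isomorphic to $B$.

*The brace $S$ is simple.* Let $I\neq0$ be an ideal, and let $J$ be the additive subgroup $\{h\in E:(0,h)\in I\}$. Since $\lambda_{(-s,0)}(t,h)=(t,h)+(0,\beta(s,t))$, we have
$$(t,h)\in I\ \Longrightarrow\ \beta(M,t)\subseteq J.\tag{5}$$
By non-degeneracy, $J\ne0$. For $g\in J$ and $y\in V$, the multiplicative commutator of $(0,g)$ and $([y],0)$ gives
$$([gy]-[y],\,0)\in I.\tag{6}$$
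Choose $0\ne g\in J$ and $y$ with $gy\ne y$. Then (5), (6) and (F4) give $J=E$. Since $E$ is transitive on $V$, (6) and (3) give $M\times0\subseteq I$. Thus $I=S$.

*The solution $X$.* Put $X=\{([y],h):y\in V,\ h\in E\}$. By (F4), $\beta(M,[y])=E$. So (4) shows that $X$ is a single $\lambda$-orbit. It generates $(S,+)$, since its differences include $0\times E$ and its first coordinates generate $M$.

The action $\lambda$ is non-trivial, so $\operatorname{Soc}(S)=0$. Hence the epimorphism $G(X)\to S$ extending the inclusion has kernel $\operatorname{Soc}(G(X))$. It gives an isomorphism $\mathcal G(X)\cong S$ with $\sigma_x\mapsto x$.

Simplicity of $X$ now follows as in [CO2]. A non-injective epimorphism $X\to Y$ induces a non-injective epimorphism $S\to\mathcal G(Y)$. So $\mathcal G(Y)$ is trivial. It is also transitive, so $|Y|=1$.

Finally, $\iota(c)=([c],(0,c))$ defines an injection $B\to X$. By (4) and (F2), $\lambda_{\iota(a)}\iota(c)=\iota(\lambda_a(c))$. So $\iota$ is an embedding of solutions. ∎

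## 5. Indecomposable solutions are few

The upper bounds in Theorem C come from the following structural result.

**Theorem 5.1.** *Let $B$ be a finite brace that is additively generated by one $\lambda$-orbit of size at most $n$, where $n\ge2$. Then $(B,\circ)$ is generated by at most $8\log^3n$ elements.*

Write $\nu=\log n\ge1$.

**Lemma 5.2.** *Let $B$ be a brace of $p$-power order, additively generated by a $\lambda$-invariant set $X$ with $|X|\le n$. Then every $\lambda$-orbit $O\subseteq X$ lies in a subgroup of $(B,\circ)$ generated by at most $6\nu^3$ elements.*

*Proof.* Put $G=(B,\circ)$, fix $x\in O$, and write $|O|=p^m$, so that $m\le\nu$. Choose a chain
$$G=G_0>G_1>\dots>G_m=\operatorname{Stab}_G(x),$$
with each term normal of index $p$ in the preceding one.

**Step 1: a small transitive set.** There is $T\subseteq X$ with $|T|\le m$ such that $\langle T\rangle$ is transitive on $O$. Indeed, suppose that a subgroup is transitive on $G/G_{i-1}$ but not on $G/G_i$. Its orbits on $G/G_i$ then have size $p^{i-1}$. Since $X$ generates $G$, adjoining a suitable element of $X$ enlarges one of these orbits, necessarily to size $p^i$.

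**Step 2: a short filtration.** A *section* is a $G$-module $I/I'$, where $I'\subseteq I$ are left ideals. Its *weight* is
$$w(I/I')=\sum_{t\in T}\log_p\frac{|\lambda_I(t)|}{|\lambda_{I'}(t)|},$$
where $\lambda_I(t)$ is the orbit of $t$ under $(I,\circ)$. Weights are non-negative integers, are at most $\nu^2$, and add along filtrations.

Say that a section has *level $i$* if it is generated as a $G$-module by one element fixed by $G_i$. Level $i$ implies level $m$. Call a section *admissible* if it has level 0, or has level $m$ and weight 0.

We use the following observation.

> (∗) Let a section of weight $w$ have a filtration $M_0\supseteq\dots\supseteq M_l=0$ in which all quotients $M_e/M_{e'}$, $e<e'$, have level $m$. Suppose that each $M_e/M_{e+1}$, of weight $w_e$, has a filtration with at most $1+2cw_e$ factors, all admissible. Then the whole section has such a filtration with at most $1+2(c+1)w$ factors.

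To see this, refine the $s\le w$ factors of positive weight, and merge each maximal run of factors of weight zero into one factor. This gives at most $(s+2cw)+(s+1)$ factors.

We claim that a section of level $i$ and weight $w$ that is annihilated by $p$ has a filtration with at most $1+2iw$ factors, all admissible. This is clear for $i=0$. For $i>0$, let $v$ be a generator fixed by $G_i$, and take $g\in G_{i-1}\setminus G_i$. Let $M_e$ be the $G$-submodule generated by $(g-1)^ev$. These generators are fixed by $G_i$, and $(g-1)^pv=(g^p-1)v=0$. Each $M_e/M_{e+1}$ has level $i-1$. So the claim follows from (∗) by induction.

Let $A$ be the additive span of $O$, and apply (∗) to $A\supseteq pA\supseteq p^2A\supseteq\cdots$. We obtain a filtration of $A$ with at most $1+2(m+1)\nu^2$ factors, all admissible.

**Step 3: generation.** For each factor $I/I'$, choose a module generator $\bar v$ witnessing its level, and a lift $v\in I$. Let $H\le G$ be generated by $T$ and these lifts. The number of generators is at most $\nu+1+2(\nu+1)\nu^2\le6\nu^3$. It suffices to show, for each factor, that $I'\subseteq H$ implies $I\subseteq H$.

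Assume $I'\subseteq H$. Then $H\cap I$ is a union of cosets $b\circ I'=b+I'$. Let $R$ be its image in $I/I'$, and let $Y$ be the $G$-orbit of $\bar v$.

We first show that $Y\subseteq R$. In level 0 we have $Y=\{\bar v\}$, so assume that the weight is 0. Let $b\in H\cap I$ and $t\in T$. Since $\lambda_I(t)=\lambda_{I'}(t)$, there is $b'\in b\circ I'$ with $\lambda_{b'}(t)=t$. By (2),
$$\lambda_t^{-1}(b')=t^{-1}\circ b'\circ t\in H\cap I.$$
Thus $R$ is $\langle T\rangle$-invariant. Since $G_m$ fixes $\bar v$, the group $\langle T\rangle$ is transitive on $Y$. So $Y\subseteq R$.

Now let $b\in H\cap I$, and let $y\in I$ have its image in $Y$. Then $\lambda_b^{-1}(y)$ also has its image in $Y$, so $b+y=b\circ\lambda_b^{-1}(y)\in H$. Hence $R+Y\subseteq R$. Since $Y$ generates the finite additive group $I/I'$, we get $R=I/I'$. ∎

The next lemma is a standard counting argument in the style of Gaschütz.

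**Lemma 5.3.** *Let $\Gamma$ be a finite solvable group. Suppose that, for every prime $p$, it is generated by a $p'$-subgroup and $s$ further elements. Then it is generated by $s+2$ elements.*

*Proof.* The hypothesis passes to quotients, and we use induction on $|\Gamma|$. Let $N$ be a minimal normal subgroup. It is an abelian $p$-group for some $p$.

A 1-cocycle $\Gamma\to N$ is determined by its restriction to the given $p'$-subgroup, which is a coboundary, and by $s$ further values. So there are at most $|N|^{s+1}$ cocycles, and hence at most $|N|^{s+1}$ complements to $N$.

A generating $(s+2)$-tuple of $\Gamma/N$ has $|N|^{s+2}$ lifts. Each lift generates $\Gamma$ or a complement to $N$, and each complement contains exactly one lift. So some lift generates $\Gamma$. ∎

**Proof of Theorem 5.1.** For a prime $p$, decompose $(B,+)=B_p\oplus B_{p'}$. Both summands are left ideals, and $B=B_{p'}\circ B_p$. The projection $X_p\subseteq B_p$ of the given orbit is a $\lambda$-orbit of $B$ that generates $B_p$.

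Let $O\subseteq X_p$ be an orbit of $(B_p,\circ)$. By Lemma 5.2, there is a subgroup $H\supseteq O$ generated by $B_{p'}$ and at most $6\nu^3$ further elements. For $a\in B_{p'}$ and $y\in O$, identity (2) gives
$$\lambda_a^{-1}(y)=a^{-1}\circ y\circ\lambda_y^{-1}(a)\in H.$$
These elements exhaust $X_p$, because $B=B_{p'}\circ B_p$. So $H\supseteq B_p$, and $H=B$. Lemma 5.3 now gives at most $6\nu^3+2\le8\nu^3$ generators. ∎

**Proof of Theorem C(1) and (2).** Let $X$ be indecomposable of order $n$. The transitive solvable group $\mathcal G(X)$ embeds in an iterated wreath product of solvable primitive groups whose degrees have product $n$. By (G1), its exponent $e$ satisfies $2\le e\le n^4$.

We use the cabling argument of [LRV]. Put $Q(x)=x\cdot x$. In $G(X)$, identity (2) and induction give $\lambda_{kx}^{-1}(x)=Q^k(x)$. Fix $x$. Since $Q$ is a permutation, $\lambda_{kx}(x)=x$ for some $1\le k\le n$. The $e$-th multiplicative power of $kx$ is then $ekx$, and it lies in the socle. Put $d=ek$, so that $2\le d\le n^5$. By transitivity, $d\mathbb Z^X\subseteq\operatorname{Soc}(G(X))$.

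Theorem 5.1 applies to $B=G(X)/d\mathbb Z^X$. Since $\mathcal G(X)$ is a quotient of $B$, part 1 follows.

The map $b\mapsto(b,\lambda_b|_X)$ embeds $(B,\circ)$ in $(\mathbb Z/d)^X\rtimes\operatorname{Sym}(X)$. Its image determines the solution, because $(x,\sigma_x)$ is its only element with first coordinate $x$. Choosing $d$ and generators of the image, we find at most
$$n^5\,(n^{5n}\,n!)^{8\nu^3}\le2^{51n\nu^4}$$
solutions. ∎

## 6. Counting all solutions

We prove Theorem D. Since $n!=2^{O(n\log n)}$, it suffices to count structures on a fixed set $X$ of large size $n$.

### Lower bounds

We adapt the construction in [Bl]. Let $m=\lfloor n/2\rfloor$. For arbitrary functions $f,g:\{1,\dots,m\}^2\to\mathbb Z/2$, define on $\{1,\dots,m\}\times\mathbb Z/2$
$$r\bigl((i,a),(j,b)\bigr)=\bigl((j,\,b+f(i,j)),\ (i,\,a+g(i,j))\bigr).$$
On each side of the braid relation every pair of strands crosses once, with the same increments. So this is a braided set. It is involutive when $g(i,j)=f(j,i)$. If $n$ is odd, add a point and let $r$ flip every pair containing it. This gives $2^{m^2}$ solutions and $2^{2m^2}$ braided sets.

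### Upper bounds

We attach a short record to each structure and then count the structures with a given record. The separation by degrees and the use of a small sample follow the treatment of racks in [AR].

For solutions, put $e=1$ and $\pi_x=\sigma_x$. For braided sets, put $e=2$ and $\pi_x=(\sigma_x,\tau_x^{-1})$. In both cases $\pi_x$ lies in $\Sigma=\operatorname{Sym}(X)^e$, which acts on $e$ disjoint copies of $X$. The family $(\pi_x)_{x\in X}$ determines $r$.

A *square* is a quadruple $(x,y,u,v)$ with $r(x,y)=(u,v)$. For every square, the braid relation gives
$$\pi_x\pi_y=\pi_u\pi_v.\tag{7}$$
Set
$$\ell=2n\log n,\quad\varepsilon=n^{-1/6},\quad D=\lceil2\sqrt n\log n\rceil,\quad J=\lceil n^{1/6}\rceil,\quad L=\lceil n^{1/3}\rceil,\quad\Delta=n^{11/6}\log^2n.$$
Note that $\log|\Sigma|\le\ell$ and $\varepsilon n\ell\log n=2\Delta$.

Let $N(w)=\{\sigma_x(w),\tau_x(w):x\in X\}$. Call $w$ *heavy* if $|N(w)|\ge2D$, and *light* otherwise.

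**Step 1: heavy points.** Let $w$ be heavy. Then there are $D$ squares with first entry $w$ and distinct fourth entries, or $D$ squares with second entry $w$ and distinct third entries. Deleting this entry $w$ leaves $D$ triples. Since $\sigma_w$ and $\tau_w$ are bijective, the entries in each position of these triples are distinct. Each triple therefore meets at most six others, and at least $D/7$ of them are pairwise disjoint.

Choose a random subset of $X$, including each point independently with probability $\varepsilon$. It contains none of these triples with probability at most $\exp(-\varepsilon^3D/7)\le\varepsilon$. Add to it every heavy point for which this happens. Taking expectations, we obtain a set $S$ with $|S|\le2\varepsilon n$ such that every heavy $w\notin S$ lies in a square whose other three entries belong to $S$.

Record the set of heavy points, the set $S$, the elements $\pi_s$ for $s\in S$, and one such square for each heavy $w\notin S$. This takes $O(\Delta)$ bits. By (7), it determines $\pi_w$ for every heavy $w$. We may therefore assume that the set $W$ of light points is non-empty.

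**Step 2: a stable sample.** Let $F$ be the free group on $X$. It acts on $X$ on the right by $x^y=\tau_y(x)$, and diagonally on tuples. Extend $x\mapsto\pi_x$ to a homomorphism $\pi:F\to\Sigma$. For $T\subseteq X$, let $F_T\le F$ be the subgroup generated by $T$. For a tuple $a$ of points, define:

- $O(T,a)$, the $F_T$-orbit of $a$;
- $C(T,a)$, the centralizer in $\Sigma$ of $\pi(\operatorname{Stab}_{F_T}(a))$;
- $\Pi(T)$, the partition of $X$ into orbits of $\langle\sigma_t,\tau_t:t\in T\rangle$.

The group $C(T,a)$ decreases when $T$ grows and increases when $a$ is extended. Put
$$\alpha_x=\log[C(T,(a,x)):C(T,a)],\qquad\beta_x=\log[C(T,a):C(T\cup\{x\},a)],$$
$$\gamma_x=|\Pi(T)|-|\Pi(T\cup\{x\})|.$$
Call $x\in W$ *bad* if $a^{x^{-1}}\notin O(T,a)$.

We claim that there are $T\subseteq W$ with $|T|<L$, and a tuple $a$ of length less than $J$, such that
$$\sum_{x\in W}(\alpha_x+\beta_x+\gamma_x\log n)+\ell\cdot\#\{\text{bad points}\}=O(\Delta).\tag{8}$$

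Choose $t_1,t_2,\ldots\in W$, $a_1,a_2,\ldots\in X$, $0\le i<L$ and $0\le j<J$, all uniformly and independently. Take $T=\{t_1,\dots,t_i\}$ and $a=(a_1,\dots,a_j)$.

For uniform $x\in X$, telescoping in $j$ gives $\mathbb E\alpha_x\le\ell/J$. For uniform $x\in W$, telescoping in $i$ gives
$$\mathbb E\beta_x\le\frac{\ell}{L},\qquad\mathbb E\gamma_x\le\frac nL,\qquad\mathbb E\,\theta(a,x)\le\frac{J\log n}{L},$$
where $\theta(a,x)=\log\bigl(|O(T\cup\{x\},a)|/|O(T,a)|\bigr)$.

If $x$ is bad, then $a$ and $a^{x^{-1}}$ have distinct $F_T$-orbits inside one $F_{T\cup\{x\}}$-orbit. Hence $\theta(a,x)+\theta(a^{x^{-1}},x)\ge1$. Given $T$, $x$ and $j$, both tuples are uniformly distributed. So $x$ is bad with probability at most $2J\log n/L=O(\varepsilon\log n)$. The left side of (8) thus has expectation $O(\Delta)$, which proves the claim.

**Step 3: the rest of the record.** Fix such $T$ and $a$, and add the following to the record:

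- $T$, $a$, and all squares whose first or second entry lies in $T$;
- the elements $\pi_w$ for $w\in T\cup\bigcup_{t\in T}N(t)$;
- the bad points $w$ and their elements $\pi_w$;
- for each $x\in W$, the integer $b_x=\lceil\beta_x\rceil$, the tuple $a^{x^{-1}}$, and the partition $\Pi(T\cup\{x\})$, described by $\gamma_x$ mergers of parts of $\Pi(T)$.

Since $T$ consists of light points, the first two items take $O(DL\ell)=O(\Delta)$ bits. By (8), the other two also take $O(\Delta)$ bits. So there are $2^{O(\Delta)}$ possible records.

A record determines the action of $F_T$, the restriction $\pi|_{F_T}$, all the groups $C(T,\cdot)$, and $\Pi(T)$. Put $k=|\Pi(T)|$.

**Step 4: structures with the same record.** Let $(\pi_x)$ and $(\pi'_x)$ have the same record, and put $\delta_x=\pi_x^{-1}\pi'_x$. Let $t\in T$.

In a square $(x,t,u,v)$ we have $u\in N(t)$, so $\pi_u$ is recorded. By (7), $\delta_{x^t}=\pi_t^{-1}\delta_x\pi_t$. Hence $\delta_{x^g}=\pi(g)^{-1}\delta_x\pi(g)$ for all $g\in F_T$. In particular,
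$$\delta_x\in C(T,(a,x)).\tag{9}$$

In a square $(t,y,u,v)$ we have $v\in N(t)$. So (7) shows that $\delta_y=1$ implies $\delta_{\sigma_t(y)}=1$. Thus $\{x:\delta_x=1\}$ is a union of parts of $\Pi(T)$.

Consequently, a structure is determined by its record together with $\pi_x$ for one chosen point $x$ in each of the $k$ parts.

**Step 5: the candidates for $\pi_x$.** Fix a record. If $x$ is heavy or bad, then $\pi_x$ is determined. Otherwise put $C=C(T,a)$. By (9), the possible values of $\pi_x$ lie in at most $2^{\alpha_x}$ left cosets of $C$.

Using the record, choose $g\in F_T$ with $a^g=a^{x^{-1}}$. Then $gx$ fixes $a$. So, in every structure with this record, $\pi(g)\pi_x$ centralizes $C(T\cup\{x\},a)$, a subgroup of index at most $2^{b_x}$ in $C$.

Let $\pi_x,\pi'_x$ be two possible values in the same left coset of $C$. Then
$$\delta_x=(\pi(g)\pi_x)^{-1}(\pi(g)\pi'_x)$$
lies in $C$ and centralizes a subgroup of index at most $4^{b_x}$ in $C$.

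Let $K\le C$ consist of the elements preserving every part of the recorded partition $\Pi(T\cup\{x\})$, in each of the $e$ copies of $X$. Both $\pi_x$ and $\pi_x'$ preserve these parts. So $\delta_x\in K$, and its conjugacy class in $K$ has size at most $4^{b_x}$. By (G2), $K$ has at most $2^{e(n-k+\gamma_x)}$ conjugacy classes. The number of possible values of $\pi_x$ is therefore at most
$$2^{\,\alpha_x+2b_x+e(n-k+\gamma_x)}.$$

Multiply over the $k$ chosen points and use (8). Each record belongs to at most
$$2^{\,ek(n-k)+O(\Delta)}\le2^{\,en^2/4+O(\Delta)}$$
structures. Since there are $2^{O(\Delta)}$ records, Theorem D follows. ∎
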